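\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathfrak D}
\newcommand{\scrA}{\mathscr A}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
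\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Invariant Brauer classes on arbitrary cyclic covers of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\PP^2$ be a normal cyclic Galois cover over a separably closed field, with no restriction on the degree, the characteristic, or the branch curve. We present the Galois-invariant part of $\Br X$ in terms of a norm map between the Picard groups of two curves, and we construct an explicit Azumaya algebra on $X$ in every invariant class. This extends the theorems of van Geemen and of Ingalls, Obus, Ozman, and Viray. A version of the presentation holds for every action of a finite cyclic group on a normal projective surface.

For smooth double planes in characteristic $2$ we give a second construction, by even Clifford algebras of quadric bundles. We show that it agrees with the first, and that only three types of quadric bundle are needed for a general double plane.
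\end{abstract}
\maketitle

\section{Introduction}

To compute a Brauer--Manin obstruction, or to work with twisted sheaves, one wants algebras that represent the Brauer classes of a variety. When the variety is a branched cover, it is natural to look for these algebras in the geometry of the branch locus. Van Geemen \cite{vG} did this for K3 surfaces of degree $2$ and Picard rank $1$. Ingalls, Obus, Ozman, and Viray generalized his result as follows. Here and below, $L$ is a line in $\PP^2$ and $H$ is its pullback to the cover.

\begin{thmstar}[{\cite[Thm.~1.1, in the notation of \S\S4--6]{IOOV}}]
Suppose that $X$ is the double plane with smooth branch curve $C$, over a separably closed field in which $2\neq0$. There is an exact sequence
\[
0\to\frac{\Pic X}{\Z H+2\Pic X}\to\left(\frac{\Pic C}{\Z L}\right)[2]\to\Br X[2]\to0 .
\]
Each class in $\Br X[2]$ is represented by a Clifford algebra of a quadric bundle, and three types of bundle suffice when $C$ is general.
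\end{thmstar}

They also obtain an exact sequence, but no Azumaya algebras, for cyclic covers with smooth branch curve whose degree is a prime other than the characteristic \cite[Thm.~1.3]{IOOV}. Our main result gives both the sequence and the algebras for all normal cyclic covers.

Let $k$ be any separably closed field. Let $\pi\colon X\to\PP^2_k$ be a finite Galois cover with $X$ normal and integral, and with group $G=\langle\sigma\rangle$ of order $n\ge2$. Let $\DD$ be the different divisor of $\pi$. Call an effective divisor $B\subset\PP^2$ \emph{admissible} if
\begin{itemize}
\item $n$ is invertible in $k$ and $B$ is the reduced branch curve, or
\item $\pi^*B\ge2\DD$.
\end{itemize}
The discriminant $B=\pi_*\DD$ is always admissible, since its pullback is $n\DD$. Let $R\subset X$ be the possibly nonreduced curve $\pi^*B-\DD$. We will see that the norm of $\pi$ induces a homomorphism $\Nm\colon\Pic R\to\Pic B$.

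\begin{theorem}\label{thm:main}
For every admissible $B$, there is an exact sequence
\[
0\to\frac{\Pic X}{\Z H+(1-\sigma)\Pic X}\to
\ker\left(\frac{\Pic R}{\Z H+(1-\sigma)\Pic R}\xrightarrow{\Nm}\frac{\Pic B}{\Z L}\right)
\xrightarrow{\psi}(\Br X)^G\to0,
\]
in which the first map is restriction to $R$. Every element of the middle group is the class of a \emph{contact curve} $\Gamma_0\subset\PP^2$ (Definition~\ref{def:contact}). Its image under $\psi$ is represented by an explicit Azumaya algebra $\scrA(\Gamma_0)$ on all of $X$, built from the liftings to $X$ of line sections of $\Gamma_0$.
\end{theorem}

For example, suppose that $n$ is invertible and that $X$ is given by $w^n=f$, where $C=V(f)$ is any reduced curve of degree divisible by $n$. We may take $R\cong B=C$. Then $\sigma$ acts trivially on $R$ and $\Nm$ is multiplication by $n$, so the middle group is $(\Pic C/\Z L)[n]$, as in \cite{IOOV}.

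For double planes, the description by quadric bundles also extends to the missing characteristic.

\begin{theorem}\label{thm:two}
Let $k$ be algebraically closed of characteristic $2$, and let $X\to\PP^2$ be a finite morphism of degree $2$ from a smooth connected surface. Then $X$ has an equation $w^2+hw=F$, with $h\ne0$ and $F$ forms of degrees $d$ and $2d$. Put $R=V(h)\subset X$ and $B=V(h^2)\subset\PP^2$. There is an exact sequence
\[
0\to\frac{\Pic X}{\Z H+2\Pic X}\to
\ker\left(\frac{\Pic R}{\Z H}\xrightarrow{\Nm}\frac{\Pic B}{\Z L}\right)
\xrightarrow{\psi}\Br X[2]\to0 .
\]
For $\LL$ in the middle group, the minimal resolution of $\pi_*\LL$ carries a quadratic form $q$ whose even Clifford algebra is an Azumaya algebra on $X$ of class $\psi(\LL)$. For $(h,F)$ in a dense open set, either $q$ has rank $2$, so that $\psi(\LL)=0$, or $q=0$ defines one of the following:
\begin{enumerate}
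\item for even $d$, a hypersurface of bidegree $(2,2)$ in $\PP^{d-1}\times\PP^2$; for odd $d$, a double cover $v^2+av+b=0$ of $\PP^{d-1}\times\PP^2$, with $a,b$ of bidegrees $(1,1)$ and $(2,2)$;
\item a hypersurface of bidegree $(2,1)$ in $\PP^{2d-1}\times\PP^2$;
\item a cubic hypersurface in $\PP^{2d-1}$ that contains a $\PP^{2d-4}$.
\end{enumerate}
\end{theorem}

The argument of \cite{IOOV} computes residues along the branch curve, and these are not available for wildly ramified classes. We use instead the sheaf of coinvariants of $\pi_*\Gm$, which makes sense over any base surface. For a general quotient $X\to S$, Section~\ref{sec:prelim} produces an \emph{admissible pair} of subschemes $R\subset X$ and $B\subset S$. Let $\Lambda$ be the group of isomorphism classes of triples
\[
(\mathcal N,\LL,\phi),\qquad \mathcal N\in\Pic S,\quad\LL\in\Pic R,\quad
\phi\colon\Nm\LL\xrightarrow{\sim}\mathcal N|_B,
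\]
modulo the triples $(\OO_S,\sigma\LL\otimes\LL^{-1},\mathrm{can})$.

\begin{theorem}\label{thm:general}
Let a finite cyclic group $G=\langle\sigma\rangle$ act faithfully on a normal projective surface $X$ over a separably closed field, and let $\pi\colon X\to S$ be the quotient. There are a homomorphism $\partial\colon\Lambda\to\HH^3(S,\Gm)$ and an exact sequence
\[
\ker(\Br S\to\Br X)\to\frac{\Pic X}{(1-\sigma)\Pic X}\to\ker\partial
\xrightarrow{\psi}\frac{(\Br X)^G}{\pi^*\Br S}\to0 .
\]
\end{theorem}

\subsection{Related work and open questions}

\subsubsection{Brauer groups of covers}
The closest results beyond \cite{IOOV} concern double covers in characteristic not $2$. Creutz and Viray \cite{CV} present $\Br X[2]$ for resolutions of double covers of ruled surfaces, allowing simple singularities on the branch curve. Their generators are corestrictions of quaternion algebras over the function field. Skorobogatov \cite{Sk} treats double covers of smooth projective varieties with smooth branch locus by means of Gysin sequences. Auel, Parimala, and Suresh \cite{APS} relate quaternion algebras on double covers to quadric surface bundles. For \'etale cyclic covers, the kernel of $\Br S\to\Br X$ was computed by Beauville \cite[Prop.~4.1]{BeE}.

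\subsubsection{Sources of the constructions}
Our local study of norms is modelled on \cite[Chap.~V]{Se}. Contact curves were used by Dixon \cite{Di} to write plane curves as symmetric determinants. The curve of liftings in Section~\ref{sec:algebra} is the degree $n$ analogue of the special subvarieties in Prym theory \cite{BeP}, and the cocycle used there is of the corestriction type found in \cite{CV}. Proposition~\ref{prop:resolution} is a characteristic $2$ counterpart of Catanese's symmetric resolutions \cite{Ca}. It lifts a torsion quadratic form to a lattice, in the spirit of Wall \cite{Wa}. The parameter count adapts \cite[Prop.~5.3]{IOOV} and Thomas's appendix to that paper, allowing nonpositive degrees.

\subsubsection{Open questions}
We do not describe the non-invariant classes in $\Br X[n]$ for $n>2$. Also, the degree of $\scrA(\Gamma_0)$ is usually much larger than the index of its class, and we do not know an explicit construction of minimal degree.

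\subsection{Notation}
The field $k$ is separably closed, surfaces are integral, and sheaves and cohomology are \'etale. We put $\Br Y=\HH^2(Y,\Gm)$. The group $G$ acts on functions by $\tau a=a\circ\tau^{-1}$. We write
\[
N(a)=\prod_{\tau\in G}\tau a,\qquad \Tr(a)=\sum_{\tau\in G}\tau a,\qquad a^\#=\prod_{\tau\ne1}\tau a .
\]
Thus the part of $N(a+z)$ that is linear in $z$ is $\Tr(a^\#z)$.

\subsection{Outline}
Section~\ref{sec:back} collects standard facts. Section~\ref{sec:prelim} constructs admissible pairs, and Section~\ref{sec:sequence} proves Theorem~\ref{thm:general}. Section~\ref{sec:geom} constructs contact curves and their algebras. Section~\ref{sec:compat} computes the classes of these algebras and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, using an inequality from the appendix.

\section{Background on Brauer groups and Clifford algebras}\label{sec:back}

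\subsection{Cocycles and residues}
On a quasi-projective scheme, \'etale cohomology and its connecting maps may be computed with \v Cech cocycles \cite[III.2.17--2.19]{Mi}. A torsor with local sections satisfying $e_a=\mu_{ab}e_b$ has class $[\mu_{ab}]$. Given vector bundles $\EE_a$ and isomorphisms $t_{ab}\colon\EE_b\to\EE_a$ with $t_{ab}t_{bc}=\alpha_{abc}t_{ac}$ for units $\alpha_{abc}$, the algebras $\End\EE_a$ glue to an Azumaya algebra of class $[\alpha_{abc}]$. Other conventions change $\psi$ at most by a sign.

We use the following facts from \cite{Gr}. Let $O$ be a discrete valuation ring with residue field $\kappa$. A Brauer class of its fraction field that is split by an unramified extension has a residue in $\HH^2(\kappa,\Z)=\HH^1(\kappa,\mathbb Q/\Z)$, obtained by applying the valuation to a cocycle. This residue vanishes if and only if the class lies in $\Br O$. For a regular surface $Y$, in any characteristic, $\Br Y$ is the intersection in $\Br k(Y)$ of the Brauer groups of the local rings of dimension one. Finally, $\Br\PP^2_k=0$.

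\begin{lemma}\label{lem:curves}
If $Y$ is a proper $k$-scheme of dimension at most $1$, then $\HH^2(Y,\Gm)=\HH^3(Y,\Gm)=0$.
\end{lemma}
\begin{proof}
Passing to $Y_{\mathrm{red}}$ and then to its normalization changes $\Gm$ by coherent sheaves and by a skyscraper sheaf. So we may assume that $Y$ is a regular curve. Then both groups are torsion, and $\HH^2=0$ by \cite[III, Cor.~5.8]{Gr}. For a prime $\ell$, the kernel and cokernel of $\ell$ on $\Gm$ are $\ell$-torsion sheaves, and the cokernel is zero unless $\ell=\operatorname{char}k$. We have $\mathrm{cd}_\ell Y\le2$, and $\mathrm{cd}_\ell Y\le1$ if $\ell=\operatorname{char}k$ \cite[X.4.3, X.5.2]{SGA}. Hence $\ell$ is injective on $\HH^3(Y,\Gm)$.
\end{proof}

\subsection{Quadratic forms in characteristic $2$}
We refer to \cite[Chaps.~IV--V]{Kn}, and to \cite{BK} for forms with values in a line bundle. The polar form of $q$ is $b_q(v,v')=q(v+v')-q(v)-q(v')$, and $q$ is \emph{nondegenerate} if $b_q$ is perfect. Over a field of characteristic $2$, a nondegenerate form has even rank. The center of $\Cl_0(q)$ is then a quadratic \'etale algebra, whose class is the Arf invariant. It is unchanged by scaling $q$, and it has an equation $w^2+\Pf(b_q)w=\Delta(q)$, with $\Delta$ a universal polynomial in the coefficients. Over this center, $\Cl(q)$ becomes Brauer equivalent to $\Cl_0(q)$. The Arf invariant and the class $[\Cl(q)]$ are additive in orthogonal sums. If the Arf invariant is trivial, then $[\Cl(q)]$ is unchanged by scaling.

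\section{Preliminaries on cyclic covers}\label{sec:prelim}

In this section and the next, $\pi\colon X\to S$ is as in Theorem~\ref{thm:general} and $n=|G|$. At a given point of $S$, write $O$ for the strict henselization and $O'=O\otimes\pi_*\OO_X$. The ring $O'$ is a product of local rings that $G$ permutes transitively.

\begin{defn}
Let $B\subsetneq S$ be a closed subscheme, with ideal $J$, outside which $\pi$ is \'etale. Let $R\subset X$ be a $G$-stable closed subscheme, with ideal $I$, whose support is $\pi^{-1}(B)$. The pair $(R,B)$ is \emph{admissible} if, at each point of $B$, the following hold in $O$ and $O'$:
\begin{enumerate}
\item[(A1)] $N(a+z)\equiv N(a)\bmod J$ for all $a\in O'$ and $z\in I$;
\item[(A2)] $N(1+I)=1+J$;
\item[(A3)] each $v\in1+I$ with $N(v)=1$ equals $u/\sigma u$ for some unit $u\in O'$.
\end{enumerate}
\end{defn}

Outside $B$ the cover is locally split, so there every unit is locally a norm, and every unit of norm one is locally of the form $u/\sigma u$. By (A1), $N$ induces a multiplicative map $\pi_*\OO_R\to\OO_B$. Applying it to transition functions defines $\Nm\colon\Pic R\to\Pic B$, and a section $s$ of $\LL$ has a norm $N(s)$ in $\Nm\LL$.

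When $\pi$ is flat, the different $\DD$ is the effective Weil divisor for which $\OO_X(\DD)$ is the dual of $\OO_X$ under the trace pairing.

\begin{prop}\label{prop:admissible}
The following pairs are admissible.
\begin{enumerate}
\item If $n\in k^\times$: the reduced branch locus $B$ and its reduced preimage $R$.
\item If $\pi$ is flat: an effective Cartier divisor $B$ with $\pi^*B\ge2\DD$, and $R=\pi^*B-\DD$.
\item In general: $I=\mathfrak c^2\OO_X$ and $J=\mathfrak c^2\Tr(\OO_X)$, where $\mathfrak c\subset\Tr(\OO_X)$ is an invertible ideal of $\OO_S$ that vanishes on the branch locus.
\end{enumerate}
In particular, admissible pairs always exist.
\end{prop}
\begin{proof}
For $v\in1+I$ of norm one, put
\[
v_i=v\,\sigma(v)\cdots\sigma^{i-1}(v),\qquad \Theta(b)=\sum_{i=0}^{n-1}v_i\,\sigma^i(b).
\]
Then $v\cdot\sigma\Theta(b)=\Theta(b)$. To prove (A3), it therefore suffices to find $b$ in the total ring of fractions of $O'$ such that $\Theta(b)$ is a unit of $O'$.

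(1) Condition (A1) holds because $I\cap O=J$. By Hensel's lemma each element of $1+J$ is the $n$th power, hence the norm, of an element of $1+J$. Finally, $\Theta(1)\equiv n\bmod I$ is a unit.

(2) Let $J=(f)$, and let $O'^\vee$ be the trace dual of $O'$. Then $I=fO'^\vee$. Since $1$ is part of a basis of $O'$, we have $\Tr(O'^\vee)=O$, so $\Tr(I)=J$. The hypothesis gives $2R\ge\pi^*B$ and $R\ge\DD$, that is,
\[
I^2\subset fO',\qquad I\cdot O'^\vee\subset O'.
\]
View $N(a+z)-N(a)$ as a polynomial in the coordinates of $z$ in an $O$-basis of $I$. Its linear coefficients lie in $\Tr(I)$, and the others lie in $I^2\cap O$. All are divisible by $f$, which proves (A1).

In particular $\nu(z)=(N(1+z)-1)/f$ is a polynomial over $O$. Multiplicativity of $N$ gives the polynomial identity
\[
\nu(z+(1+z)y)=\nu(z)+(1+f\nu(z))\,\nu(y).
\]
Reduce modulo the maximal ideal of $O$ and differentiate at $y=0$. The linear part $\Tr(y/f)$ of $\nu$ has nonzero reduction, so the differential of the reduction $\bar\nu$ is nonzero at every geometric point. Each fiber of $\bar\nu$ is thus a nonempty smooth hypersurface, and has a point over the separably closed residue field. By Hensel's lemma, $\nu\colon I\to O$ is surjective. This is (A2).

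For $b\in O'^\vee$, we have $\Theta(b)=\Tr(b)+\sum_i(v_i-1)\sigma^i(b)\in O'$. Let $(a_j)$ and $(b_j)$ be dual bases of $O'$ and $O'^\vee$. Then $\sum_ja_j\sigma^i(b_j)$ is $1$ for $i=0$ and $0$ for $0<i<n$. Hence $\sum_ja_j\Theta(b_j)=1$, and some $\Theta(b_j)$ is a unit in one local factor of $O'$. As $\sigma$ multiplies it by a unit, it is a unit in all of them.

(3) Write $\mathfrak c=(c)$ with $c=\Tr(b)$ and $b\in O'$. The congruence
\[
N(a+c^2z)\equiv N(a)+c^2\Tr(a^\#z)\pmod{c^4O}
\]
proves (A1), and reduces (A2) to elements of $1+c^4O$. These are norms by Hensel's lemma, since $N(1+c^3tb)=1+c^4(t+c^2t^2P(t))$ for some $P\in O[t]$. Finally, $\Theta(b/c)\in1+cO'$ is a unit.

An ideal $\mathfrak c$ as in (3) exists because $S$ is projective.
\end{proof}

If $S=\PP^2$, then $\pi$ is flat, since a normal surface is Cohen--Macaulay. In case (1), $\DD$ has multiplicity $e-1$ along a curve of ramification index $e$, so again $R=\pi^*B-\DD$. Thus an admissible divisor in the sense of the introduction gives an admissible pair.

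\section{Divisor classes on $R$ and Brauer elements}\label{sec:sequence}

Fix an admissible pair $(R,B)$. Define sheaves on $S$ by
\[
A=\pi_*\Gm,\qquad T=(\sigma-1)A,\qquad M=A/T,
\]
and write $[u]$ for the image in $M$ of a section $u$ of $A$.

\subsection{The sheaf of coinvariants}

\begin{prop}\label{prop:lambda}
The map $u\mapsto(N(u),u|_R)$ induces an isomorphism $\HH^1(S,M)\cong\Lambda$.
\end{prop}
\begin{proof}
Let $A_R=\pi_*\mathbb G_{m,R}$ and $T_R=(\sigma-1)A_R$. Define $M'$ by the exact sequence
\begin{equation}\label{eq:Mprime}
0\to M'\to\mathbb G_{m,S}\times A_R\to\mathbb G_{m,B}\to0,\qquad(c,a)\mapsto c|_B\,N(a)^{-1}.
\end{equation}
Torsors under $M'$ are the same as triples $(\mathcal N,\LL,\phi)$: a triple corresponds to the sheaf of pairs of generators of $\mathcal N$ and $\LL$ that match under $\phi$.

The map $A\to M'$ is surjective. Indeed, given $(c,a)$, lift $a$ locally to a unit $u$ and apply (A2) to $c/N(u)$. Its kernel lies in $T$ by (A3), and the image of $T$ is $1\times T_R$. Therefore $M\cong M'/T_R$.

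The kernel of $\sigma-1\colon A_R\to T_R$ is the pushforward of $\Gm$ from $R/G$. Applying Lemma~\ref{lem:curves} to $R$ and $R/G$, we find that $\Pic R\to\HH^1(S,T_R)$ is surjective and that $\HH^2(S,T_R)=0$. So $\HH^1(S,M)$ is the cokernel of $\Pic R\to\HH^1(S,M')$, which is $\Lambda$.
\end{proof}

From now on we identify these groups. In particular, $\Lambda$ does not depend on the admissible pair, and restricting a triple from one admissible pair to a smaller one does not change its class. The map $\Pic X\to\Lambda$ induced by $A\to M$ sends a line bundle to the triple formed by its norm and its restriction to $R$.

\subsection{Proof of Theorem~\ref{thm:general}}
Since $\pi$ is finite, $\HH^i(S,A)=\HH^i(X,\Gm)$. The exact sequences
\[
0\to\Gm\to A\xrightarrow{\sigma-1}T\to0,\qquad0\to T\to A\to M\to0
\]
yield exact sequences
\begin{gather*}
\Pic X\to\HH^1(S,T)\to\Br S\to\Br X\xrightarrow{\rho}\HH^2(S,T)\to\HH^3(S,\Gm),\\
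\HH^1(S,T)\to\Pic X\to\Lambda\xrightarrow{\delta}\HH^2(S,T)\to\Br X .
\end{gather*}
Let $\partial$ be $\delta$ followed by the map to $\HH^3(S,\Gm)$. For $\lambda\in\ker\partial$, define $\psi(\lambda)\in\Br X/\pi^*\Br S$ by
\begin{equation}\label{eq:psi}
\rho(\psi(\lambda))=\delta(\lambda).
\end{equation}
The composite $\Br X\to\HH^2(S,T)\to\Br X$ is $\sigma-1$. Hence $\rho(\alpha)$ lies in the image of $\delta$ exactly when $\alpha$ is invariant, which identifies the image of $\psi$. The kernel of $\psi$ is $\ker\delta$, the image of $\Pic X$. Likewise, the composite $\Pic X\to\HH^1(S,T)\to\Pic X$ is $\sigma-1$. So the kernel of $\Pic X/(1-\sigma)\Pic X\to\Lambda$ is the image of
\[
\operatorname{coker}(\Pic X\to\HH^1(S,T))=\ker(\Br S\to\Br X).
\]
This proves the theorem.\qed

\begin{remark}
The image of $\partial$ is killed by $\pi^*$, hence by $n$. So $\partial=0$ whenever $S$ is smooth, $n\in k^\times$, and $\HH^1(S,\Z/n)=0$, by the Kummer sequence and Poincar\'e duality. Also, the assumptions on $k$ and $\dim X$ were used only to control $T_R$. If $G$ acts trivially on $R$, then $T_R=0$, and Theorem~\ref{thm:general} holds in all dimensions and over any field.
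\end{remark}

\section{Geometric constructions for Brauer elements}\label{sec:geom}

From now on $S=\PP^2$, the divisor $B=V(f)$ is admissible, and $R=\pi^*B-\DD$. Note that $B\neq\emptyset$, as $\PP^2$ is simply connected.

\subsection{Contact curves}

\begin{defn}\label{def:contact}
Let $\Gamma_0\subset\PP^2$ be a geometrically reduced curve that has no component in $B$, and over which $X$ is regular. A \emph{sheet} is an effective Cartier divisor $Z$ on $X$, defined \'etale locally on $\PP^2$, such that $\sum_{\tau\in G}\tau Z=\pi^*\Gamma_0$. We call $\Gamma_0$ a \emph{contact curve} if sheets exist near every point of $\PP^2$.
\end{defn}

Let $\Gamma$ and $\Gamma'$ be the normalizations of a contact curve $\Gamma_0$ and of $\pi^{-1}(\Gamma_0)$. Since $\pi^*\Gamma_0$ is reduced, distinct translates of a sheet have no common component. They become disjoint in $\Gamma'$, so $\Gamma'\to\Gamma$ is an \'etale $G$-torsor. Two sheets differ locally by $(\sigma-1)Y$, for a divisor $Y$ supported over $\Gamma_0$. Such a divisor is Cartier, since $X$ is regular there.

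For each $p\in\Gamma_0\cap B$, choose a sheet $Z_p$ over the henselization at $p$. The curve $R$ has no embedded points, so $D=\sum_pZ_p\cap R$ is a Cartier divisor on $R$. The norm of a local equation of $Z_p$ is a local equation of $\Gamma_0$. We thus obtain a class
\[
[\Gamma_0]=(\OO_{\PP^2}(\Gamma_0),\OO_R(D),\mathrm{can})\in\Lambda .
\]
The next lemma shows that it is independent of the choices. Let $j\colon\PP^2\setminus\Gamma_0\to\PP^2$ be the inclusion.

\begin{lemma}\label{lem:torsor}
The map $M\to j_*j^*M$ is injective. The $M$-torsor of class $[\Gamma_0]$ is the subsheaf of $j_*j^*M$ given locally by the coset $[u]^{-1}M$, where $u$ is a local equation of any sheet.
\end{lemma}
\begin{proof}
Suppose that the class of $\mu\in O'^\times$ vanishes away from $\Gamma_0$. Then $N(\mu)=1$, so $\mu=\sigma y/y$ for a rational function $y$, by Hilbert's Theorem 90. \'Etale locally at each height one prime of $O$, we also have $\mu=\sigma y'/y'$ with $y'$ a unit. This holds by hypothesis away from $\Gamma_0$, and on $\Gamma_0$ it holds because $\pi$ is \'etale at such a prime. As $y/y'$ is invariant, $\divv y$ is the pullback of a divisor on $\Spec O$. That divisor is principal, so we may rescale $y$ to be a unit. This proves injectivity.

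The coset is independent of the sheet, because two sheets differ by $(\sigma-1)Y$ with $Y$ Cartier. The triple defining $[\Gamma_0]$ is canonically trivial away from $\Gamma_0$, and has local generators $(N(u)^{-1},u^{-1}|_R)$. This gives the second claim.
\end{proof}

\subsection{Existence of contact curves}
Given a triple $(\OO(m),\LL,\phi)$, one would like to take a section $s$ of $\LL$ and lift $N(s)$ to a form of degree $m$. An arbitrary lift need not be a local norm at the zeros of $s$. We therefore first thicken $B$, by an amount that depends only on $\pi$ and $B$.

\begin{prop}\label{prop:exist}
For every $\lambda\in\Lambda$ and all large $i$, there is a contact curve $\Gamma_0$ with $[\Gamma_0]=\lambda+iH$.
\end{prop}
\begin{proof}
For $\tau\ne1$, let $I_\tau\subset\OO_X$ be the ideal generated by the functions $\tau a-a$. It is $G$-stable, and its zero set lies over $B$. Choose $c_0\ge1$ with $f^{c_0}\in I_\tau$ locally for all $\tau\neq1$, and put
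\[
c=1+c_0\binom n2,\qquad B_1=(2c+1)B,\qquad R_1=\pi^*B_1-\DD .
\]
The pair $(R_1,B_1)$ is admissible, and $R_1\ge2\pi^*B$. Represent $\lambda+iH$ by a triple $(\OO(m),\LL,\phi)$ for this pair. For large $i$ we may assume that $\LL$ is very ample on $R_1$ and that $m>\deg B_1$.

\emph{Step 1: choice of a section.}
Let $\Sigma\subset R$ be the finite $G$-stable set of points at which $X$ is not regular or some $I_\tau$ is not invertible. For $x\in(R\setminus\Sigma)(\bar k)$ and $\tau\ne1$, we define a subscheme $\xi_{x,\tau}\subset X_{\bar k}$ of length $2$. If $\tau x\ne x$, it is $\{x,\tau^{-1}x\}$. If $\tau x=x$, let $e$ generate $I_\tau$ at $x$. Then $a\mapsto((\tau a-a)/e)(x)$ is a nonzero derivation, and $\xi_{x,\tau}$ is the corresponding tangent direction. In both cases $\xi_{x,\tau}$ is contained in $R_1$, because $R_1\ge2\pi^*B$.

Vanishing on $\xi_{x,\tau}$ imposes two independent conditions on sections of $\LL$, while $x$ moves in a curve. Since $k$ is infinite, there is $s\in\HH^0(R_1,\LL)$ that has finitely many zeros, none of them in $\Sigma$, and that vanishes identically on no $\xi_{x,\tau}$.

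Lift $\phi(N(s))\in\HH^0(B_1,\OO(m))$ to a form $g$ of degree $m$. We may add any multiple of $f^{2c+1}$ to $g$. Being singular at a given point outside $B$ imposes three independent conditions on the multiplier, so we can choose $g$ with $\Gamma_0=V(g)$ smooth outside $B$. By the choice of $s$, the curve $\Gamma_0$ has no component in $B$ and avoids $\pi(\Sigma)$. In particular it is geometrically reduced.

\emph{Step 2: a bound on the derivative of the norm.}
Work in $O$ and $O'$ at a closed point of $B$, trivialize the triple, and lift $s$ to $u\in O'$. We claim that $I_\tau\subset(u,\tau u)$ for all $\tau\neq1$. It suffices to check this at each closed point $x$ where $u$ vanishes. If $\tau x\ne x$, then $\tau u$ is a unit at $x$. If $\tau x=x$, then $\tau u-u$ generates $I_\tau$ at $x$. Both statements follow from the choice of $s$.

Consequently $f^{c_0}\in(\tau u,\tau'u)$ whenever $\tau\ne\tau'$. Multiply these ideals over all unordered pairs $\{\tau,\tau'\}$. Each generating monomial of the product involves all but at most one of the conjugates of $u$. Hence
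\[
f^{c-1}=\sum_\tau y_\tau\,\tau(u^\#)\quad\text{for some }y_\tau\in O'.
\]
Choose $b\in I=fO'^\vee$ with $\Tr(b)=f$. Multiplying by $b$ and taking traces gives
\[
f^c=\Tr(u^\#y),\qquad y=\sum_\tau\tau^{-1}(by_\tau)\in O'.
\]

\emph{Step 3: $g$ is a local norm.}
For some $P\in O[t]$, we have
\[
N(u+f^{c+1}ty)=N(u)+f^{2c+1}\bigl(t+ft^2P(t)\bigr).
\]
Since $g\equiv N(u)\bmod f^{2c+1}$, Hensel's lemma provides $u'\equiv u\bmod f$ with $N(u')=g$. Then $\divv u'$ is a sheet, and $u'|_R=s|_R$. Sheets also exist outside $B$, where $\pi$ is \'etale. So $\Gamma_0$ is a contact curve, and we may take $D=\divv(s|_R)$. The sections $g$ and $s|_R$ identify the triple defining $[\Gamma_0]$ with the restriction of $(\OO(m),\LL,\phi)$ to $(R,B)$.
\end{proof}

\subsection{Constructing Azumaya algebras}\label{sec:algebra}
Let $\Gamma_0$ be a contact curve of degree $m$. Choose a $k$-point $o\notin B\cup\Gamma_0$ on a line transverse to $\Gamma_0$. Put $S^\circ=\PP^2\setminus\{o\}$ and $X^\circ=\pi^{-1}(S^\circ)$. Take affine coordinates $(t,x)$ such that $t\colon S^\circ\to\PP^1$ is the projection from $o$, and let $L$ be the line at infinity. The map $\Gamma\to\PP^1$ is finite and generically \'etale of degree $m$.

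Let $V$ be a regular curve, possibly disconnected, that is quasi-finite and generically \'etale over $\PP^1$. Then $X_V=X^\circ\times_{\PP^1}V$ is normal. Indeed, it is flat over $V$ with Cohen--Macaulay fibers, and its generic fibers are regular. Its closed fibers are generically smooth, because no line through $o$ lies in $B$.

\subsubsection{Liftings}
A \emph{lifting} over $V$ is a section of $\Gamma'\times_{\PP^1}V\to\Gamma\times_{\PP^1}V$ over the generic points of $V$. Over a separable closure, the generic line through $o$ meets $\Gamma_0$ at $x=\theta_1,\dots,\theta_m$, and a lifting is a choice $z=(z_1,\dots,z_m)$ of points of $X$ above these. For two liftings $z,z'$, define integers $a_i(z,z')$ by
\[
z_i'=\sigma^{a_i(z,z')}z_i,\qquad0\le a_i(z,z')<n .
\]

Identifying $z$ and $z'$ when $\sum_ia_i(z,z')\equiv0\bmod n$ gives a $\Z/n$-torsor over $k(t)$. Since $\Gamma'\to\Gamma$ is \'etale and $\Gamma$ is finite over $\PP^1$, liftings exist on an \'etale neighborhood of every point of $\PP^1$. The torsor is therefore unramified, hence trivial. So we may fix a Galois-invariant function $\iota$ on liftings, with values in $\{0,\dots,n-1\}$, such that
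\[
\ell(z,z')=\frac1n\Bigl(\sum_ia_i(z,z')+\iota(z)-\iota(z')\Bigr)
\]
is always an integer.

Define Weil divisors on $X_V$ by
\[
Z(z)=\sum_iz_i,\qquad Y(z,z')=\sum_i\ \sum_{0\le j<a_i(z,z')}\sigma^jz_i\;-\;\ell(z,z')H .
\]
Here each sum of points is a Galois-invariant divisor on the generic fibers, and stands for its closure. For three liftings, put
\[
\epsilon_i=\frac{a_i(z,z')+a_i(z',z'')-a_i(z,z'')}n\in\{0,1\},\qquad
\varphi(z,z',z'')=\prod_i(x-\theta_i)^{\epsilon_i}.
\]
This is a rational function on $S^\circ\times_{\PP^1}V$. All these definitions commute with change of $V$. They satisfy
\begin{align}
Y(z,z')+Y(z',z'')-Y(z,z'')&=\divv\varphi(z,z',z''),\label{eq:div}\\
\varphi(z,z',z''')\,\varphi(z',z'',z''')&=\varphi(z,z',z'')\,\varphi(z,z'',z'''),\label{eq:cocycle}\\
(\sigma-1)Y(z,z')&=Z(z')-Z(z).\label{eq:telescope}
\end{align}
To check \eqref{eq:div}, enlarge $V$ so that the $z_i$ are rational. Since $o\notin\Gamma_0$, each $\theta_i$ extends to a section of $S^\circ\times_{\PP^1}V\to V$. Hence $\divv(x-\theta_i)=\sum_\tau\tau z_i-H$, and \eqref{eq:div} follows. Identity \eqref{eq:cocycle} follows by comparing exponents, and \eqref{eq:telescope} is a telescoping sum.

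\subsubsection{The algebra}
The liftings with $\iota=0$ form a finite \'etale $k(t)$-scheme of degree $n^{m-1}$. Let $W$ be the normalization of $\PP^1$ in it, and let $\omega$ be the tautological lifting over $W$. For $V\to\PP^1$ \'etale and a lifting $z$ over $V$, put
\[
\EE_z=\mathrm{pr}_*\,\OO\bigl(Y(z,\omega)\bigr),\qquad
\mathrm{pr}\colon X_{V\times_{\PP^1}W}\to X_V .
\]

\begin{prop}\label{prop:azumaya}
Each $\EE_z$ is locally free of rank $n^{m-1}$. The algebras $\End\EE_z$ glue, by conjugation with the functions $\varphi(z,z',\omega)$, to an Azumaya algebra on $X^\circ$. Its direct image $\scrA(\Gamma_0)$ on $X$ is an Azumaya algebra.
\end{prop}
\begin{proof}
The map $\mathrm{pr}$ is finite and flat of degree $n^{m-1}$. So $\EE_z$ is reflexive, and is locally free at the regular points of $X_V$. The other points do not lie over $\Gamma_0$. Above them $Y(z,\omega)$ is locally a multiple of $H$, hence Cartier, so $\EE_z$ is locally free there too.

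For liftings $z,z'$ over $V$, the divisor $Y(z,z')$ is Cartier, since $X_V$ is regular over $\Gamma_0$. By \eqref{eq:div}, multiplication by $\varphi(z,z',\omega)$ is an isomorphism
\begin{equation}\label{eq:glue}
\OO(Y(z,z'))\otimes\EE_{z'}\xrightarrow{\sim}\EE_z .
\end{equation}
It induces $\End\EE_{z'}\cong\End\EE_z$. These isomorphisms satisfy the cocycle condition by \eqref{eq:cocycle}, as $\varphi(z,z',z'')$ is a scalar. Liftings exist \'etale locally on $\PP^1$, so descent gives an Azumaya algebra on $X^\circ$.

Its direct image $\scrA$ is reflexive, hence locally free at the regular points $\pi^{-1}(o)$. The determinant of $\scrA\otimes\scrA^{\mathrm{op}}\to\End\scrA$ is invertible outside a finite set, hence everywhere.
\end{proof}

\section{Compatibility of $\psi$ and $\scrA$}\label{sec:compat}

The algebra $\scrA(\Gamma_0)$ depends on auxiliary choices. We now show that its class depends only on $[\Gamma_0]$.

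\subsection{The class of $\scrA(\Gamma_0)$}

\begin{prop}\label{prop:class}
Let $\Gamma_0$ be a contact curve.
\begin{enumerate}
\item We have $\rho([\scrA(\Gamma_0)])=\delta([\Gamma_0])$ in $\HH^2(\PP^2,T)$.
\item In $\Br k(X)$ we have $[\scrA(\Gamma_0)]=\pi^*\beta$ for a class $\beta\in\Br(\PP^2\setminus\Gamma_0)$. Along each component of $\Gamma_0$, the class $\beta$ is split by an unramified extension, and its residue is, up to sign, the class of the torsor $\Gamma'\to\Gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
Near $o$, the sheaf $T$ is \'etale locally $\Gm^{n-1}$. The punctured spectrum of a regular local ring has trivial Picard group, so $\HH^2_{\{o\}}(\PP^2,T)=0$. It therefore suffices to prove (1) on $S^\circ$.

Choose an \'etale cover of $\PP^1$ on which there are liftings. Pull it back to $S^\circ$, and refine it to a cover $\{U_a\}$, with liftings $z_a$, such that $Z(z_a)=\divv u_a$ over $U_a$ and $Y(z_a,z_b)=\divv y_{ab}$ over $U_a\times_{S}U_b$. By \eqref{eq:glue}, the functions $t_{ab}=y_{ab}^{-1}\varphi(z_a,z_b,\omega)$ define isomorphisms $\EE_{z_b}\to\EE_{z_a}$. By \eqref{eq:cocycle}, the class of $\scrA(\Gamma_0)$ is given by
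\begin{equation}\label{eq:alpha}
\alpha_{abc}=\varphi(z_a,z_b,z_c)\,\frac{y_{ac}}{y_{ab}\,y_{bc}} .
\end{equation}
On the other hand, \eqref{eq:telescope} shows that
\[
\mu_{ab}=\frac{u_b}{u_a}\cdot\frac{y_{ab}}{\sigma y_{ab}}
\]
is a unit. Each $Z(z_a)$ is a sheet, and $[u_a]^{-1}=[\mu_{ab}][u_b]^{-1}$ away from $\Gamma_0$. (The multiple of $H$ in $Y(z_a,z_b)$ has an invariant local equation, so it does not contribute.) By Lemma~\ref{lem:torsor}, the cocycle $[\mu_{ab}]$ represents $[\Gamma_0]$. Since $\varphi$ is $G$-invariant,
\[
\mu_{ab}\,\mu_{bc}\,\mu_{ac}^{-1}=\sigma\alpha_{abc}/\alpha_{abc}.
\]
The left side represents $\delta([\Gamma_0])$, and the right side represents $\rho([\scrA(\Gamma_0)])$. This proves (1).

Let $\beta\in\Br k(\PP^2)$ be the class of $\varphi(z_a,z_b,z_c)$. By \eqref{eq:alpha}, it pulls back to the class of $\scrA(\Gamma_0)$. Along $\Gamma_0$, the valuation of this cocycle is the carry cocycle $\epsilon$, which is the Bockstein of the cocycle defining $\Gamma'\to\Gamma$. Along $L$, it is $-\sum_i\epsilon_i$, the coboundary of $-\ell(z_a,z_b)$. Along all other curves it is zero. This proves (2).
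\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:exist}, every element of $\Lambda/\Z H$ is the class of a contact curve. We have $\delta(H)=0$, so Proposition~\ref{prop:class}(1) shows that the image of $\delta$ lies in the image of $\rho$. Hence $\partial=0$, and $\psi([\Gamma_0])=[\scrA(\Gamma_0)]$ by \eqref{eq:psi}. As $\Br\PP^2=0$, Theorem~\ref{thm:general} gives
\[
0\to\Pic X/(1-\sigma)\Pic X\to\Lambda\to(\Br X)^G\to0 .
\]
Since $B$ is a nonempty plane curve, $\HH^0(B,\OO_B)=k$ and $L$ has infinite order in $\Pic B$. By \eqref{eq:Mprime}, a triple is therefore determined up to isomorphism by $\LL$, and
\[
\Lambda=\ker\bigl(\Nm\colon\Pic R/(1-\sigma)\Pic R\to\Pic B/\Z L\bigr).
\]
Dividing the first two terms of the sequence by $\Z H$ completes the proof.\qed

\section{Double planes in characteristic $2$}\label{sec:two}

We now prove Theorem~\ref{thm:two}, so $k$ is algebraically closed of characteristic $2$. Since $\pi_*\OO_X=\OO\oplus\OO(-d)$ for some $d\ge1$, the surface $X$ has an equation $w^2+hw=F$. If $h$ were zero, then $X$ would be singular above the zeros of $dF\in\HH^0(\Omega^1_{\PP^2}(2d))$. Such zeros exist, because $c_2(\Omega^1_{\PP^2}(2d))=4d^2-6d+3\ne0$. So $h\neq0$, and $\pi$ is Galois with $\sigma w=w+h$.

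The different is $V(h)\subset X$. Hence $B=V(h^2)$ is admissible, $R=V(h)$, and $\sigma$ acts trivially on $R$. The operator $1+\sigma$ factors through $\PP^2$, so it is zero on $\Br X$ and on $\Pic X/\Z H$. The exact sequence of Theorem~\ref{thm:two} is thus a case of Theorem~\ref{thm:main}.

\subsection{Quadratic resolutions of line bundles}
Fix $\LL\in\Pic R$ and an isomorphism $\Nm\LL\cong\OO_B(m)$. The sheaf $\FF=\pi_*\LL$ is locally free of rank $2$ on the plane curve $V(h)$, and $N\colon\FF\to\OO_B(m)$ is a quadratic map. Locally, $N(a+bw)=a^2+hab+Fb^2$, with polar form $h(ab'+a'b)$. The polar form therefore induces an isomorphism
\begin{equation}\label{eq:selfdual}
\FF\xrightarrow{\sim}\mathcal Hom(\FF,\OO_B(m)).
\end{equation}

\begin{prop}\label{prop:resolution}
There is a minimal resolution $0\to\EE\to\EE^*\to\FF\to0$ by direct sums of line bundles, and a quadratic form $q\colon\EE\to\OO(m-2d)$, with the following properties. The lattice $\EE^*$ is the dual of $\EE$ with respect to $b_q$. The form $h^2q$ is regular on $\EE^*$ and reduces to $N$ on $\FF$.
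\end{prop}
\begin{proof}
Let $P$ be the homogeneous coordinate ring of $\PP^2$. We suppress degree shifts. The module $\mathsf F=\bigoplus_i\HH^0(\FF(i))$ is finitely generated of depth $2$. So it has a minimal graded free resolution $0\to P_1\to P_0\to\mathsf F\to0$.

Lift the coefficients of the quadratic map $P_0\to\mathsf F\to P/(h^2)$ to obtain a homogeneous quadratic form $Q\colon P_0\to P$. Put $q=Q/h^2$. Then $q(P_1)\subset P$ and $b_q(P_0,P_1)\subset P$. Thus $b_q$ defines a morphism of complexes
\[
(P_1\to P_0)\longrightarrow(P_0^\vee\to P_1^\vee).
\]
The target is a minimal resolution of $\mathrm{Ext}^1_P(\mathsf F,P)=\Hom_P(\mathsf F,h^{-2}P/P)$. The induced map from $\mathsf F$ to this module is given by the polar form of $N$. It is an isomorphism by \eqref{eq:selfdual}, since both modules have depth $2$. A morphism of minimal resolutions that lifts an isomorphism is an isomorphism. Now let $\EE$ and $\EE^*$ be the sheaves associated with $P_1$ and $P_0$.
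\end{proof}

\subsection{The even Clifford algebra}

\begin{prop}
The center of $\Cl_0(q)$ is isomorphic to $\pi_*\OO_X$, and $\Cl_0(q)$ is an Azumaya algebra on $X$ of class $\psi(\LL)$.
\end{prop}
\begin{proof}
Twisting $\LL$ by $H$ twists $\EE$ and leaves $\Cl_0(q)$ unchanged. By Proposition~\ref{prop:exist}, we may therefore assume that there are a section $s$ of $\LL$ and a contact curve $\Gamma_0=V(g)$ with $N(s)=g|_B$. Let $N_X$ be the norm form on $\pi_*\OO_X$, and consider the rational quadratic form
\[
q'=q\perp gh^{-2}N_X\qquad\text{on }\EE^*\oplus\pi_*\OO_X .
\]
Away from $\Gamma_0$, this lattice is dual to $\EE\oplus h\pi_*\OO_X$. There, let $\EE'$ be the sublattice of pairs $(v,a)$ such that $v$ maps to $as$ in $\FF$. For such a pair, $h^2q(v)\equiv gN_X(a)\bmod h^2$, so $q'$ is regular on $\EE'$. Moreover $\EE'/(\EE\oplus h\pi_*\OO_X)$ is the graph of an isometry between two modules with perfect pairings, so it is its own orthogonal complement. Hence $\EE'$ is self-dual. That is, $q'$ has a nondegenerate model on $\PP^2\setminus\Gamma_0$.

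The Arf invariant of $q'$ is consequently unramified outside $\Gamma_0$. It is also unramified outside $B$, where $q$ and $N_X$ are nondegenerate. By purity of the branch locus and simple connectedness of $\PP^2$, it is trivial. So the center of $\Cl_0(q)$ at the generic point is $k(X)$.

Next work over $O$ at a closed point of $B$. The cokernel of $b_q$ is $(O/h)^2$, so
\[
q\cong q_1\perp q_2,\qquad q_2=av^2+bvv'+cv'^2,\qquad(b)=(h),
\]
with $q_1$ nondegenerate, hence hyperbolic. The algebra $\Cl_0(q_2)=O[y]/(y^2+by+ac)$ is an order in the ring of fractions of $O'$. It has the same discriminant ideal $(h^2)$ as the maximal order $O'$, so the two are equal. Since $O'$ is regular, $a$ or $c$ is a unit. Thus $\Cl_1(q_2)$ contains an invertible element, and $\Cl_0(q_1\perp q_2)$ is a matrix algebra over $\Cl_0(q_2)=O'$. Outside $B$ the form $q$ is nondegenerate. The center of $\Cl_0(q)$ is therefore normal, so it equals $\pi_*\OO_X$, and $\Cl_0(q)$ is Azumaya over it.

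Finally, let $\gamma=[\Cl(q')]\in\Br k(\PP^2)$. As the Arf invariant of $q'$ is trivial, $\gamma$ may be computed with any local trivialization of $\OO(m-2d)$. The model $\EE'$ shows that $\gamma$ is unramified outside $\Gamma_0$. At a generic point of $\Gamma_0$, it is the sum of the unramified class $[\Cl(q)]$ and the class of the quaternion algebra $(k(X)/k(\PP^2),g)$. So it has the same residue as the class $\beta$ of Proposition~\ref{prop:class}(2). Hence $\gamma-\beta\in\Br\PP^2=0$. The field $k(X)$ splits the quaternion algebra, so
\[
[\Cl_0(q)]=\pi^*\gamma=\pi^*\beta=\psi(\LL)
\]
in $\Br k(X)$. Since $X$ is smooth, the equality holds in $\Br X$.
\end{proof}

\subsection{General double planes}
Let $\mathcal U$ be the dense open set of pairs $(h,F)$ for which $X$ is smooth and $R$ is integral. Assume that $(h,F)\in\mathcal U$; in particular $h$ is irreducible. Write
\[
q=\sum_{1\le i\le j\le r}q_{ij}v_iv_j,\qquad\deg q_{ij}=\frac{d_i+d_j}2,\qquad d_1\ge\dots\ge d_r .
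\]
The $d_i$ are integers of the same parity, not necessarily positive, and we call $(d_i)$ the \emph{type} of $q$. The alternating matrix $b_q$ presents $\FF$, so its Pfaffian is a nonzero scalar multiple of $h$. Thus $r$ is even and $\sum d_i=2d$. By minimality, $q_{ij}=0$ whenever $i<j$ and $d_i+d_j=0$. Let $\kappa$ be the number of such pairs $(i,j)$. For $t\ge1$, put
\begin{equation}\label{eq:nt}
n_t=\#\{i:d_i\ge t\}-\#\{i:d_i\le-t\},\qquad\text{so that }\sum_tn_t=2d .
\end{equation}

\begin{lemma}\label{lem:positive}
We have $r\le2d$, $d_r>-d_1$, and $n_t\ge1$ for $1\le t\le d_1$. In particular only finitely many types occur.
\end{lemma}
\begin{proof}
A nonzero term of the Pfaffian divides the indices into pairs with $d_i+d_j\ge2$. This gives the first two claims, and shows that $n_t\ge0$. Suppose that $n_t=0$ for some $t\le d_1$. Then $I_+=\{i:d_i\ge t\}$ and $I_-=\{i:d_i\le-t\}$ are nonempty and of equal size. The rows of $b_q$ indexed by $I_-$ vanish outside the columns indexed by $I_+$. So $\Pf(b_q)$ is the product of the determinant of this square block and the Pfaffian on the remaining indices. As $h$ is irreducible and $b_q$ has no nonzero constant entries, there are no remaining indices. For degree reasons $q$ vanishes on the summands indexed by $I_-$, so $q$ is generically hyperbolic. This is impossible, because its Arf invariant is nontrivial. Finally, $d_1\le\sum n_t=2d$, which gives finiteness.
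\end{proof}

Let $\eta(a)=h^0(\PP^2,\OO(a))$, and put
\begin{equation}\label{eq:mu}
\mu=\sum_{i\le j}\eta\Bigl(\frac{d_i+d_j}2\Bigr)-\sum_{i,j}\eta\Bigl(\frac{d_i-d_j}2\Bigr)+\sum_{i<j}\eta\Bigl(-\frac{d_i+d_j}2\Bigr).
\end{equation}

\begin{lemma}\label{lem:count}
If a type occurs for a dense set of $(h,F)\in\mathcal U$, then $\mu-\kappa\ge2d^2+3d$.
\end{lemma}
\begin{proof}
Call the three sums in \eqref{eq:mu} $\mu_1,\mu_2,\mu_3$. The forms of the given type whose polar matrix has no nonzero constant entry make up a vector space $\mathcal Q$ of dimension $\mu_1-\kappa$. The group $\Aut\EE$ acts on $\mathcal Q$ and has dimension $\mu_2$.

Suppose that $q$ comes from $\LL$. An automorphism of $(\EE,q)$ induces an automorphism of $\FF=\EE^*/\EE$ that preserves $N$. Modulo $h$, the map $N$ is locally the squaring map on $\OO_R$, which is injective because $R$ is integral. So the induced automorphism is the identity, and the given one is $1+\theta$ with $\theta\colon\EE^*\to\EE$. It satisfies $b_q(v,\theta v)+q(\theta v)=0$. The linearization of this equation at $\theta=0$ says that $b_q(v,\theta v')$ is an alternating form on $\EE^*$ with values in $\OO(m-2d)$. Such forms make up a space of dimension $\mu_3$. Hence the orbit of $q$ has dimension at least $\mu_2-\mu_3$.

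Consider the constructible set of $(q,(h,F))\in\mathcal Q\times\mathcal U$ for which the double planes $w^2+\Pf(b_q)w=\Delta(q)$ and $w^2+hw=F$ are isomorphic over $\PP^2$. It contains each pair arising from an $\LL$, since those two covers have the same function field and the same discriminant. Isomorphisms have the form $w\mapsto cw+a$, with $c\in k^\times$ and $a$ of degree $d$. So this set has dimension at most $\mu_1-\kappa+\eta(d)+1$. Its fibers over a dense subset of $\mathcal U$ have dimension at least $\mu_2-\mu_3$. Therefore
\[
\eta(d)+\eta(2d)+\mu_2-\mu_3\le\mu_1-\kappa+\eta(d)+1,
\]
and the lemma follows from $\eta(2d)-1=2d^2+3d$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:two}]
Shrink $\mathcal U$ so that every type that occurs does so on a dense set. Lemma~\ref{lem:count} and Proposition~\ref{prop:comb} then give $\kappa=0$ and $\mu=2d^2+3d$. Since $\kappa=0$, the integers $t$ and $-t$ do not both occur for any $t>0$, so the $n_t$ determine the nonzero $d_i$. Also, $0$ occurs at most once, and whether it occurs is determined by the condition that $r$ is even. The equality cases of Proposition~\ref{prop:comb} leave the types
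\[
(2d,0),\qquad(2^d)\text{ for even }d,\qquad(2^d,0)\text{ for odd }d,\qquad(1^{2d}),\qquad(3,1^{2d-3}),
\]
where exponents denote repetition.

In the first case $\Cl_0(q)=\OO_X$. The types $(2^d)$ and $(1^{2d})$ give forms of bidegrees $(2,2)$ and $(2,1)$. For the type $(2^d,0)$, the condition $q_{rr}=0$ defines an $\Aut\EE$-stable hyperplane of $\mathcal Q$. The count in Lemma~\ref{lem:count}, applied to this hyperplane, excludes it after shrinking $\mathcal U$ again. Thus $q_{rr}$ is a nonzero constant, and $q=0$ is the stated double cover. For the last type, setting $v_1=1$ gives a cubic form in $v_2,\dots,v_{2d-2}$ and the three coordinates of $\PP^2$. It vanishes on the $\PP^{2d-4}$ where those three coordinates are zero.
\end{proof}

\appendix
\section{Combinatorics of Lemma~\ref{lem:count}}

\begin{prop}\label{prop:comb}
Let $d_1\ge\dots\ge d_r>-d_1$ be integers of the same parity with sum $2d$. Define $n_t$ and $\mu$ by \eqref{eq:nt} and \eqref{eq:mu}, and suppose that $n_t\ge1$ for $1\le t\le d_1$. Then $\mu\le2d^2+3d$. If equality holds, then $d_1\le2$, or $d_1=3$ and $n_2=n_3=1$, or $n_1=\dots=n_{d_1}=1$.
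\end{prop}
\begin{proof}
Put $\bar\eta(a)=\eta(a)+\eta(-a)=\frac12(a^2+3|a|+2)+\delta_{a,0}$. Then
\[
2\mu=\sum_{i,j}\Bigl(\bar\eta\Bigl(\frac{d_i+d_j}2\Bigr)-\bar\eta\Bigl(\frac{d_i-d_j}2\Bigr)\Bigr)+\sum_i\bigl(\eta(d_i)-\eta(-d_i)\bigr).
\]
The $(i,j)$ term of the first sum is
\[
\tfrac12d_id_j+\tfrac32\sgn(d_id_j)\min(|d_i|,|d_j|)+\delta_{d_i,-d_j}-\delta_{d_i,d_j}.
\]
Summing, and using $\eta(t)-\eta(t-1)=t+1$ for the second sum, we get
\[
2\mu=2d^2+\frac32\sum_tn_t^2-\sum_t(n_t-n_{t+1})^2+n_1+\sum_t(t+1)n_t .
\]
Substituting $2d=\sum_tn_t$ gives
\[
2(2d^2+3d-\mu)=\sum_{t\ge2}n_t\Bigl(n_t-n_{t-1}+\sum_{s=1}^{t-2}(n_s-1)\Bigr).
\]
If $t\not\equiv d_1\bmod2$, then $n_t=n_{t+1}$. In particular the term $t=2$ vanishes when $d_1$ is even. Grouping the other terms in consecutive pairs, we obtain
\[
2(2d^2+3d-\mu)=\sum_{\substack{2\le t<d_1\\ t\not\equiv d_1\bmod 2}}n_t\Bigl((n_t-1)+2\sum_{s=1}^{t-2}(n_s-1)\Bigr).
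\]
Every term is nonnegative, which proves the inequality. Suppose that equality holds and $d_1\ge3$. The term $t=d_1-1$ gives $n_{d_1}=n_{d_1-1}=1$ and $n_s=1$ for $s\le d_1-3$. If $d_1\ge4$, then also $n_{d_1-2}=n_{d_1-3}=1$.
\end{proof}

\end{document}
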